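\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15cm,hmarginratio={1:1}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pcal}{\mathcal{P}}

\begin{document}

\title[Least energy positive solutions in the whole space]{Least energy positive solutions of competitive and mixed Schr\"odinger systems in the whole space: existence, compactness and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i\quad\text{in }\R^N,\qquad i=1,\dots,d,\quad N=2,3,
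\]
without symmetry constraints. Under competition the infimum of the energy on the Nehari set is not achieved, and this is often read as non existence of least energy positive solutions. We prove that such solutions do exist: for every competitive system in $\R^3$, for every competitive system in $\R^2$ with two components or with distinct frequencies, and for classes of systems made of competing groups of cooperating components. The main tool is a compactness theorem, according to which positive solutions of bounded energy cannot split into distant pieces. It also shows that their energies form a discrete set. Finally, we prove that least energy positive solutions can be non-radial.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves in mixtures of Bose--Einstein condensates and in Kerr media are described by the system
\begin{equation}\label{system}
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i,\qquad u_i\in H^1(\R^N),\qquad i=1,\dots,d.
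\end{equation}
Throughout the paper $N\in\{2,3\}$, $d\ge2$, $\lambda_i>0$, $\beta_{ii}>0$ and $\beta_{ij}=\beta_{ji}$. Two components \emph{cooperate} if $\beta_{ij}>0$ and \emph{compete} if $\beta_{ij}<0$. Solutions are the critical points of
\[
J(\mf u)=\frac12\sum_i\|u_i\|_i^2-\frac14\sum_{i,j}\beta_{ij}\int u_i^2u_j^2,\qquad \|u\|_i^2=\int(|\nabla u|^2+\lambda_iu^2),
\]
and they satisfy $J(\mf u)=\frac14\sum_i\|u_i\|_i^2$. Let $\Pcal$ be the set of \emph{positive solutions}, those with $u_i>0$ for every $i$. As in the paper \cite{ST} by N.~Soave and H.~Tavares, a \emph{least energy positive solution} is an element of $\Pcal$ achieving the \emph{least energy positive level}
\[
c^+:=\inf\{J(\mf u):\mf u\in\Pcal\}.
\]
We ask whether $c^+$ is achieved in the presence of competition.

\subsection{Known results}
If all the components cooperate, positive solutions are radial \cite{BS}, and the embedding of radial functions in $L^4$ provides compactness. We refer to \cite{AC,LW1,MMP,Si} for existence in this case, and to \cite{CLWY} for a recent uniqueness theorem.

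With competition, the usual approach is to minimize $J$ on the Nehari set
\[
\mathcal M=\{\mf u: u_i\ne0\text{ and }\partial_iJ(\mf u)u_i=0\text{ for every }i\},\qquad l:=\inf_{\mathcal M}J.
\]
T.-C.~Lin and J.~Wei \cite{LW1} proved that $l$ is not achieved in the purely competitive case, because the components of a minimizing sequence drift apart. Soave and Tavares \cite[Theorem 1.6]{ST} extended this to competing groups of cooperating components, with the Nehari set associated with the groups. J.~Wei and Y.~Wu \cite{WWu} studied the attainment of $l$ for general sign patterns.

These theorems are often summarized by saying that competition rules out least energy positive solutions in $\R^N$; see for instance \cite[Subsections 1.1 and 1.3]{ST}. However, they concern $l$, and the inclusion $\Pcal\subset\mathcal M$ only gives $l\le c^+$. The set $\Pcal$ is far from empty. It contains radial solutions \cite{Si,ST}, and for suitable parameters also non-radial ones \cite{LW2,WWe}. To our knowledge, it was not known whether $c^+$ is achieved, even for a general competitive system of two equations. The difficulty is that a minimizer over $\Pcal$ cannot be compared with test functions, so that no strict energy inequality is available to prevent splitting.

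\subsection{Main results: existence}
The answer turns out to be opposite to the one for $l$.

\begin{theorem}\label{thm:comp}
Let $\beta_{ij}<0$ for every $i\ne j$. System \eqref{system} has a least energy positive solution in each of the following cases:
\begin{itemize}
\item[($i$)] $N=3$;
\item[($ii$)] $N=2$ and the $\lambda_i$ are pairwise distinct;
\item[($iii$)] $N=2$ and $d=2$.
\end{itemize}
\end{theorem}

There is no restriction on the size of the coefficients. Since $l$ is not achieved, it follows that $c^+>l$.

We next consider the group structure of \cite{ST}, with either weak or strong cooperation.

\begin{theorem}\label{thm:mixed}
Let $\{1,\dots,d\}$ be partitioned into groups $I_h$, and suppose that $\lambda_i=\lambda_j$ if and only if $i$ and $j$ are in the same group. Let $\beta_{ij}>0$ inside the groups and $\beta_{ij}<0$ across them. System \eqref{system} has a least energy positive solution in each of the following cases:
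\begin{itemize}
\item[($i$)] $\beta_{ij}<K$ for all $i\ne j$, where $K>0$ depends only on $N$ and the numbers $\lambda_i,\beta_{ii}$;
\item[($ii$)] $\beta_{ij}=\beta_h>\max_{k\in I_h}\beta_{kk}$ for $i\ne j$ in $I_h$, and $\beta_{ij}=b<0$ across the groups.
\end{itemize}
In case ($ii$), if $N=3$, different groups may also have the same frequency.
\end{theorem}

\subsection{Main results: compactness}
The existence results rest on a property of the whole set $\Pcal$. We assume that
\begin{equation}\label{S}
\beta_{ij}<0\quad\text{whenever }\lambda_i\ne\lambda_j,
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(a)] $\beta_{ij}>0$ whenever $\lambda_i=\lambda_j$;
\item[(b)] $N=3$ and $\beta_{ij}<0$ for all $i\ne j$.
\end{itemize}
Given $\Lambda>0$, we also exclude that a small new component bifurcates from a semi-trivial solution:
\begin{equation}\label{Z}
\begin{gathered}
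\text{if $\mf U$ is a nonnegative solution with $J(\mf U)\le\Lambda$ and $U_i\equiv0$, then}\\
-\Delta\phi+\lambda_i\phi=\textstyle\sum_j\beta_{ij}U_j^2\phi\ \text{ has no positive solution }\phi\in H^1(\R^N).
\end{gathered}
\end{equation}
For purely competitive systems \eqref{S} and \eqref{Z} always hold.

\begin{theorem}\label{thm:compact}
Assume \eqref{S}, \eqref{Z}, and either \textup{(a)} or \textup{(b)}. Then $\Pcal\cap\{J\le\Lambda\}$ is compact in $H^1(\R^N,\R^d)$ up to translations, and $J$ takes only finitely many values on it.
\end{theorem}

This is false for Palais--Smale sequences, so the proof has to detect exponentially small interactions. A non-compact sequence of solutions splits into clusters, each converging to a nonnegative solution. We know nothing about the symmetry or the non-degeneracy of these limits. Nevertheless, positivity allows us to show that the centres of the clusters form a network in equilibrium under attractive and repulsive forces, with a precise error. Such balancing conditions are familiar from gluing constructions, see \cite{AMPW,Ka}.

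At the level of exponential rates, balanced networks do exist. An example is a bump of $u_1$ surrounded by a regular $k$-gon of bumps of $u_2$, when $\sqrt{\lambda_1/\lambda_2}=\sin(\pi/k)$; compare \cite{LW2}. The obstruction lies in the factors in front of the exponentials, which are always of larger order for attraction than for repulsion. Resolution of singularities turns this discrepancy into a contradiction for an arbitrary network.

\subsection{Main results: symmetry breaking}
The radial solutions of \cite{Si,ST} need not have least energy in $\Pcal$.

\begin{theorem}\label{thm:break}
Let $N=3$, $d=2$ and $\lambda_1=\lambda_2$. For every $\beta_{11},\beta_{22}>0$ there is $\beta_*<0$ such that, if $\beta_{12}<\beta_*$, no least energy positive solution is radially symmetric about any point.
\end{theorem}

\begin{remark}
We do not treat general sign patterns, nor planar systems with $d\ge3$ in which two competing components have the same frequency. In these cases attraction and repulsion can have exactly the same order. This also happens in Theorem \ref{thm:comp}($iii$) when $\lambda_1=\lambda_2$; there we give a separate argument, which only concerns minimizing sequences.
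\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:clusters} describes sequences of positive solutions. In Section \ref{sec:forces} we derive the balance of forces, and in Section \ref{sec:compact} we prove Theorem \ref{thm:compact}. Theorems \ref{thm:comp} and \ref{thm:mixed} are proved in Section \ref{sec:exist}, and Theorem \ref{thm:break} in Section \ref{sec:break}.

\section{Decomposition into clusters}\label{sec:clusters}

In Sections \ref{sec:clusters}--\ref{sec:compact} we assume \eqref{S} and \eqref{Z}, and we fix a sequence $\mf u=\mf u^n\in\Pcal$ with $J(\mf u^n)\le\Lambda$. We omit $n$ and pass to subsequences freely. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ do not depend on $n$, and $\delta>0$ is a small constant which may change from line to line. We set
\[
\nu=\frac{N-1}2,\qquad k_i=\sqrt{\lambda_i},\qquad W_i=\sum_j\beta_{ij}u_j^2,\qquad f_i=W_iu_i.
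\]
Let $\Gamma_i$ be the fundamental solution of $-\Delta+\lambda_i$, so that $u_i=\Gamma_i*f_i$, and let
\[
G_i(x)=(1+|x|)^{-\nu}e^{-k_i|x|},\qquad K_i(x)=(1+|x|^{1-N})G_i(x).
\]
Radial functions are also regarded as functions of $|x|$. Recall that $\Gamma_i+|\nabla\Gamma_i|\lesssim K_i$, and that at infinity $\Gamma_i/G_i$ has a positive limit and $\Gamma_i'/\Gamma_i\to-k_i$. By the triangle inequality,
\begin{equation}\label{3G}
G_i(x-y)G_i(y-z)\lesssim\big(1+\min\{|x-y|,|y-z|\}\big)^{-\nu}G_i(x-z).
\end{equation}
Hence, with $\|W\|_*=\|W\|_{L^1}+\|W\|_{L^\infty}$,
\begin{equation}\label{conv}
K_i*\big(|W|\,G_i(\cdot-z)\big)\lesssim\|W\|_*\,G_i(\cdot-z).
\end{equation}

\begin{lemma}\label{lem:dec}
There are $m\ge1$, points $x_p=x_p^n$ and nonnegative solutions $\mf U^p\not\equiv0$, $p=1,\dots,m$, such that $r_{pq}:=|x_p-x_q|\to\infty$ for $p\ne q$, $\mf u(x_p+\cdot)\to\mf U^p$ in $C^2_{\rm loc}$, and
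\begin{equation}\label{rough}
|\mf u(x)|\lesssim\sum_pe^{-\delta|x-x_p|},\qquad|\nabla u_i|\lesssim u_i,\qquad J(\mf u)\to\sum_pJ(\mf U^p).
\end{equation}
If $m=1$, the convergence holds in $H^1$.
\end{lemma}

\begin{proof}
The nonlinearity is subcritical, so the sequence is bounded in $C^3(\R^N)$ and each of its terms vanishes at infinity. The Harnack inequality and gradient estimates give $|\nabla u_i|\lesssim u_i$. Testing the equations, one sees that every nonzero solution has energy and supremum at least $\delta$.

Choose $x_1$ with $|\mf u(x_1)|\ge\delta$. Whenever, along a subsequence, $|\mf u|$ stays away from zero at points diverging from those already chosen, add these points to the list. Each limit profile carries energy at least $\delta$, so the process stops. Then, for a fixed large $R$ and all large $n$, we have $|W_i|\le\lambda_i/2$ outside $\bigcup_pB_R(x_p)$. The maximum principle gives the first estimate in \eqref{rough}, and the rest follows by dominated convergence.
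\end{proof}

We record which components are present in each cluster:
\[
S_p=\{i:U_i^p>0\},\qquad P_i=\{p:i\in S_p\}.
\]
If $i\notin S_p$, then $U_i^p\equiv0$ by the strong maximum principle.

\begin{lemma}\label{lem:two}
For every $i$ the set $P_i$ is not empty, and $u_i\simeq\sum_{p\in P_i}G_i(\cdot-x_p)$ in $\R^N$.
\end{lemma}

\begin{proof}
Let $\eps_p=u_i(x_p)$ and $H=\sum_{p=1}^m\eps_pG_i(\cdot-x_p)$. Let $W$ be the restriction of $|W_i|$ to the complement of $\bigcup_pB_R(x_p)$. By \eqref{conv} and \eqref{rough}, for a fixed large $R$ the operator $\phi\mapsto\Gamma_i*(W\phi)$ maps $H$ below $H/2$ and has norm at most $1/2$ on $L^\infty$. By the Harnack inequality, $u_i\le CH+\Gamma_i*(Wu_i)$. Iterating, we obtain $u_i\lesssim H$.

We claim that for each $p\notin P_i$ there is $q\ne p$ such that
\begin{equation}\label{chain}
\eps_p\lesssim\eps_qG_i(r_{pq}).
\end{equation}
Otherwise $\sum_{q\ne p}\eps_qG_i(r_{pq})=o(\eps_p)$. Then $u_i(x_p+\cdot)/\eps_p$ converges to a solution of $-\Delta\phi+\lambda_i\phi=\sum_j\beta_{ij}(U_j^p)^2\phi$ with $\phi(0)=1$ and $0\le\phi\lesssim G_i$, against \eqref{Z}.

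In \eqref{chain} we have $\eps_p=o(\eps_q)$. Thus repeated use of the claim cannot produce a cycle, and must lead to an element of $P_i$. Moreover, \eqref{3G} and \eqref{chain} give $\eps_pG_i(\cdot-x_p)\lesssim\eps_qG_i(\cdot-x_q)$. This proves that $P_i\ne\emptyset$, and the upper bound.

For the lower bound we use an exponential subsolution, in the spirit of \cite{GH}. Let $p\in P_i$, $h=\Gamma_i*\mathbf 1_{B_1(x_p)}\simeq G_i(\cdot-x_p)$ and $z=\Gamma_i*(|W_i|h)\lesssim h$. The function $(h,z)\mapsto he^{-z/h}$ is convex and homogeneous of degree one, so
\[
(-\Delta+\lambda_i+|W_i|)(he^{-z/h})\le0\quad\text{outside }\overline{B_1(x_p)}.
\]
The function $u_i$ is a supersolution for the same operator, and $u_i\gtrsim1$ on $B_1(x_p)$. Hence $u_i\gtrsim he^{-z/h}\gtrsim h$.
\end{proof}

For $i\in S_p$ and a unit vector $e$, put
\[
f_i^p=\sum_j\beta_{ij}(U_j^p)^2U_i^p,\qquad\alpha_{ip}(e)=\int f_i^p(\xi)\exp(k_i\,e\cdot\xi)\,d\xi.
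\]
We have $U_i^p=\Gamma_i*f_i^p$ and $|f_i^p|\lesssim e^{-\delta|x|}G_i$. By dominated convergence, as $|x|\to\infty$,
\begin{equation}\label{far}
U_i^p(x)=\Big(\alpha_{ip}\big(\tfrac x{|x|}\big)+o(1)\Big)\Gamma_i(x),\qquad
\nabla U_i^p(x)=-k_i\Big(\alpha_{ip}\big(\tfrac x{|x|}\big)\tfrac x{|x|}+o(1)\Big)\Gamma_i(x).
\end{equation}
Lemma \ref{lem:two} gives $U_i^p\simeq G_i$, and therefore $\alpha_{ip}\simeq1$.

\section{Balance of forces}\label{sec:forces}

In this section $m\ge2$. The decay of a cluster is governed by its components of lowest frequency, so we define
\[
\kappa_p=\min_{i\in S_p}k_i,\qquad S_p^*=\{i\in S_p:k_i=\kappa_p\},\qquad g_p(x)=(1+|x-x_p|)^{-\nu}e^{-\kappa_p|x-x_p|}.
\]
For $p\ne q$ let $e_{pq}=(x_q-x_p)/r_{pq}$, which we may assume to converge. When the pair is fixed we write $r=r_{pq}$ and $e=e_{pq}$. Let
\[
b_{pq}=\min_{i\in S_p\cap S_q}k_i\in(0,\infty],\qquad a_{pq}=\min\{b_{pq},2\kappa_p,2\kappa_q\}.
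\]
These numbers do not depend on $n$. Two clusters interact through their common components and through the overlap of their densities. The sizes of these two effects are
\[
E'_{pq}=r^{-\nu}e^{-b_{pq}r},\qquad
E''_{pq}=\begin{cases}r^{-2\nu}e^{-2\min\{\kappa_p,\kappa_q\}r}&\text{if }\kappa_p\ne\kappa_q,\\ \vartheta(r)e^{-2\kappa_pr}&\text{if }\kappa_p=\kappa_q,\end{cases}
\]
where $\vartheta(r)=r^{-1/2}$ if $N=2$, and $\vartheta(r)=r^{-2}\log r$ if $N=3$. Indeed, it is standard that
\begin{equation}\label{overlap}
\int g_p^2g_q^2\simeq E''_{pq},
\end{equation}
see \cite[Lemma 3.7]{ACR}. When $\kappa_p=\kappa_q$, the factor $\vartheta(r)\simeq r^{-\nu}\int_1^{r-1}(s(r-s))^{-\nu}ds$ comes from a Gaussian integration across the segment $[x_p,x_q]$. Finally we set
\[
E_{pq}=E'_{pq}+E''_{pq},\qquad F=\max_{p\ne q}E_{pq},\qquad L=\min_{p\ne q}a_{pq}r_{pq},\qquad s_{pq}=a_{pq}r_{pq}-L\ge0.
\]
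Then $L\to\infty$, $r_{pq}\gtrsim L$, $E_{pq}\lesssim e^{-L-s_{pq}}$ and $F\gtrsim L^{-2}e^{-L}$. We call the pair $pq$ \emph{active} if $s_{pq}\le\log^2L$, and we may assume that the set of active pairs does not depend on $n$. Active pairs have $r_{pq}\simeq L$, and a pair with $E_{pq}=F$ is active.

\begin{proposition}\label{prop:force}
There are real numbers $\omega_{pq}=\omega_{qp}$, equal to zero for inactive pairs, such that
\begin{equation}\label{balance}
\sum_{q\ne p}\omega_{pq}e_{pq}=O(F/L)\qquad\text{for every }p.
\end{equation}
For active pairs,
\begin{equation}\label{omega}
\omega_{pq}=\omega'_{pq}+\omega''_{pq}+o(E_{pq})+O(FL^{-1/4}).
\end{equation}
Here
\[
\omega'_{pq}=\sum_{i\in S_p\cap S_q}k_i\,\alpha_{ip}(e)\,\alpha_{iq}(-e)\,\Gamma_i(r)\simeq E'_{pq}.
\]
If $\kappa_p\ne\kappa_q$, then $-\omega''_{pq}\simeq E''_{pq}$. If $\kappa_p=\kappa_q$, then
\[
\omega''_{pq}=\kappa_p\sum_{i\in S_p^*,\,j\in S_q^*}\beta_{ij}\int U_i^p(x-x_p)^2\,U_j^q(x-x_q)^2\,dx.
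\]
\end{proposition}

Positive values of $\omega_{pq}$ correspond to attraction. The error $O(F/L)$ in \eqref{balance} is essential for Section \ref{sec:compact}; an error $o(F)$ would not suffice.

\subsection{The forces and their majorants}
We divide $\R^N$, up to a null set, into the cells
\[
C_p=\{x:\kappa_p|x-x_p|<\kappa_q|x-x_q|\text{ for all }q\ne p\}.
\]
By Lemma \ref{lem:two}, for $x\in\overline{C_p}$ and $q\ne p$,
\begin{equation}\label{cell}
|\mf u(x)|+g_q(x)\lesssim g_p(x),\qquad|x-x_q|\gtrsim r_{pq}+|x-x_p|.
\end{equation}
Define
\[
\mf F^i_{pq}=\int_{C_p}\int_{C_q}f_i(x)\,\nabla\Gamma_i(x-y)\,f_i(y)\,dy\,dx,\qquad\mf F_{pq}=\sum_i\mf F_{pq}^i=-\mf F_{qp}.
\]

\begin{lemma}\label{lem:cells}
For every $p$ we have $\sum_{q\ne p}\mf F_{pq}=O(F/L)$, and
\begin{equation}\label{outside}
\int_{\R^N\setminus C_p}g_p^4+\int_{\partial C_p}g_p^4\lesssim F/L.
\end{equation}
\end{lemma}

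\begin{proof}
The complement of $C_p$ is the union of the sets $D_q=\{\kappa_q|x-x_q|\le\kappa_p|x-x_p|\}$, $q\ne p$. If $\kappa_q\ne\kappa_p$, then $\partial D_q$ is a sphere of radius $O(r)$, and on $D_q$
\[
4\kappa_p|x-x_p|\ge\frac{4\kappa_p\kappa_q}{\kappa_p+\kappa_q}\,r\ge(2\min\{\kappa_p,\kappa_q\}+\delta)r.
\]
If $\kappa_q=\kappa_p$, then $D_q$ is a half-space at distance $r/2$ from $x_p$, and the integrals of $g_p^4$ over $D_q$ and $\partial D_q$ are $O(r^{-3\nu}e^{-2\kappa_pr})$. In both cases these integrals are $O(E''_{pq}/r)$, and \eqref{outside} follows.

Since $\sum_if_i\nabla u_i=\frac14\nabla\sum_{i,j}\beta_{ij}u_i^2u_j^2$, the divergence theorem gives $\sum_i\int_{C_p}f_i\nabla u_i=O(F/L)$. Now insert $\nabla u_i=\nabla\Gamma_i*f_i$. The contribution of $C_p\times C_p$ vanishes because $\nabla\Gamma_i$ is odd.
\end{proof}

By \eqref{cell} and Lemma \ref{lem:two}, the integrand of $\mf F_{pq}^i$ is bounded by a constant times the sum, over $p',q'\in P_i$, of the functions
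\[
T(x,y)=G_i(x-x_{p'})\,g_p^2(x)\,K_i(x-y)\,g_q^2(y)\,G_i(y-x_{q'}).
\]
Let $t=|x-x_p|+|y-x_q|$ and $\varrho=(1+|x-y|^{1-N})e^{-\delta t}$, so that $\iint e^{\delta t/2}\varrho\lesssim1$. Up to exchanging $p$ and $q$, the next lemma covers all choices of $p'$ and $q'$.

\begin{lemma}\label{lem:maj}
The following estimates hold on $C_p\times C_q$.
\begin{itemize}
\item[(A)] If $p'=p$ and $q'=q$, then $T\lesssim E'_{pq}\varrho$.
\item[(B)] If $p'=q'=p$ and $k_i,\kappa_p,\kappa_q$ are not all equal, then $T\lesssim E''_{pq}\varrho$. There is an additional factor $e^{-\delta r}$ unless $k_i=\kappa_p<\kappa_q$.
\item[(R)] If $p'=q'=p$ and $k_i=\kappa_p=\kappa_q$, then $T\lesssim(1+|x-y|^{1-N})e^{-\delta|x-x_p|}g_p^2(y)g_q^2(y)$.
\item[(C)] If $p'=p$ and $q'\notin\{p,q\}$, then $T\lesssim\min\{FL^{-\nu},e^{-L-s_{pq}/4}\}\varrho$.
\item[(D)] If $p'\ne p$ and $q'\ne q$, then $T\lesssim e^{-L-\delta r}\varrho$.
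\end{itemize}
\end{lemma}

\begin{proof}
Case (R) follows from \eqref{3G}. In general, the exponential factor in $T$ is $e^{-\varphi}$, with
\[
\varphi=k_i|x-x_{p'}|+2\kappa_p|x-x_p|+k_i|x-y|+2\kappa_q|y-x_q|+k_i|y-x_{q'}|.
\]
For the algebraic factors we use $(1+|x-y|)^{-1}\le(1+t)/r$ and, if $q'\ne q$, $(1+|y-x_{q'}|)^{-1}\le(1+t)/r_{qq'}$. Powers of $1+t$ are absorbed in $\varrho$. We also use that, for any two distinct clusters and any $z\in\R^N$,
\begin{equation}\label{half}
\kappa_p|z-x_p|+\kappa_q|z-x_q|\ge(L+s_{pq})/2,
\end{equation}
and that $k_i\ge\max\{\kappa_{p'},\kappa_{q'}\}$.

In case (A), $\varphi\ge k_ir+\delta t$. In case (B), with $\kappa=\min\{\kappa_p,\kappa_q\}$,
\[
\varphi\ge2\kappa r+2\kappa_p|x-x_p|+2(k_i-\kappa)|y-x_p|+2(\kappa_q-\kappa)|y-x_q|.
\]
If $k_i>\kappa$, this is at least $2\kappa r+\delta(r+t)$ by \eqref{cell}. Otherwise $k_i=\kappa_p<\kappa_q$, and it is at least $2\kappa r+\delta t$.

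In case (C), $\varphi\ge k_ir_{pq'}+\delta t$. Since $i\in S_p\cap S_{q'}$, we have
\[
r_{pq}^{-\nu}r_{qq'}^{-\nu}e^{-k_ir_{pq'}}\lesssim L^{-\nu}E'_{pq'}\le L^{-\nu}F,
\]
which gives the first bound. We also have $\varphi\ge L+\delta t$ and, by \eqref{half} at the point $y$ for the pairs $pq$ and $qq'$, $\varphi\ge L+s_{pq}/2$. The average of these two inequalities gives the second bound.

In case (D), \eqref{half} for the pairs $pp'$ and $qq'$ yields
\[
\varphi\ge L+\kappa_p|x-x_p|+k_i|x-y|+\kappa_q|y-x_q|\ge L+\delta(r+t).\qedhere
\]
\end{proof}

\subsection{Resonant pairs}
All the majorants except (R) are concentrated near $(x_p,x_q)$. The remaining one is spread along the segment $[x_p,x_q]$, and there we need a cancellation to control the direction of the force. We call an active pair \emph{resonant} if $\kappa_p=\kappa_q=a_{pq}/2$. In this case $S_p^*\cap S_q=S_q^*\cap S_p=\emptyset$.

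\begin{lemma}\label{lem:res}
For a resonant pair, $\mf R:=\sum_{i\in S_p^*\cup S_q^*}\mf F^i_{pq}$ satisfies
\[
|e\wedge\mf R|\lesssim F/L,\qquad e\cdot\mf R=\omega''_{pq}+o(E''_{pq})+O(FL^{-\nu}).
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_p=\kappa_q$, so that $2\kappa r=L+o(L)$.

\emph{Step 1: the waves emitted by the clusters.} Let $\chi_p$ be a smooth cut-off, radial about $x_p$, equal to $1$ on $B_{\sqrt L}(x_p)$ and supported in $B_{2\sqrt L}(x_p)\subset C_p$. For $i\in S_p^*$ set $w_i=\Gamma_i*(\chi_pf_i)$. We have $|f_i|+|\nabla f_i|\lesssim g_p^3$ on $C_p$, and rotations commute with convolution by $\Gamma_i$. Hence \eqref{conv} gives
\begin{equation}\label{w}
|w_i|+|\nabla w_i|+|(x-x_p)\wedge\nabla w_i|\lesssim g_p.
\end{equation}
Since $\|(\chi_pf_i-f_i^p(\cdot-x_p))/g_p\|_*\to0$, it also gives
\begin{equation}\label{wU}
|w_i-U_i^p(\cdot-x_p)|+|\nabla w_i-\nabla U_i^p(\cdot-x_p)|\le o(1)\,g_p\quad\text{in }\R^N.
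\end{equation}
The other centres are at distance at least $(1-o(1))r$ from $x_p$, and those in $P_i$ at distance at least $(2-o(1))r$. Thus in $B=B_{3r/4}(x_p)$ we have $u_i\lesssim g_p$, and $\|(1-\chi_p)W_i\mathbf 1_B\|_*\lesssim e^{-\delta\sqrt L}$. By \eqref{conv} and the maximum principle, $|u_i-w_i|\lesssim e^{-\delta\sqrt L}g_p+e^{-3\kappa r/4}$ in $B$. In particular
\begin{equation}\label{uw}
|u_i-w_i|\lesssim e^{-\delta\sqrt L}g_p\quad\text{in }B_{2r/3}(x_p).
\end{equation}
For $j\in S_q^*$ we define $w_j$ in the same way, with $q$ in place of $p$.

\emph{Step 2: reduction of $\mf F_{pq}^i$.} Fix $i\in S_p^*$. Every bound in Lemma \ref{lem:maj} contains the factor $e^{-\delta|x-x_p|}$, so
\[
\mf F^i_{pq}=-\int_{C_q}f_i\nabla w_i+O(F/L).
\]
Call a function on $C_q$ a \emph{remainder} if its modulus is at most $h_1+h_2$, where $h_1,h_2\ge0$ and
\[
\int_{C_q}h_1g_p\lesssim F/L,\qquad\int_{C_q}(1+|y-x_q|)\,h_2\,g_p\lesssim r^{-2\nu}e^{-2\kappa r}+FL^{-\nu}.
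\]
As $re=(y-x_p)-(y-x_q)$, \eqref{w} implies $|e\wedge\nabla w_i(y)|\lesssim r^{-1}(1+|y-x_q|)g_p(y)$. Moreover $r^{-2\nu}=o(\vartheta(r))$. Hence, if $h$ is a remainder, the component of $\int_{C_q}h\nabla w_i$ orthogonal to $e$ is $O(F/L)$, and its component along $e$ is $o(E''_{pq})+O(FL^{-\nu})$.

Let $\widetilde W=\sum_{j\in S_q^*}\beta_{ij}w_j^2$. We claim that both terms on the right of
\[
f_i-\widetilde Ww_i=(W_i-\widetilde W)w_i+W_i(u_i-w_i)
\]
are remainders. By Lemma \ref{lem:two} and \eqref{uw} for the cluster $q$, on $C_q$ we have
\[
|W_i-\widetilde W|\lesssim g_q^2\Big(e^{-\delta|y-x_q|}+e^{-\delta\sqrt L}+\mathbf 1_{\{|y-x_q|\ge2r/3\}}\Big)+\sum_{o\ne q}g_o^2.
\]
Multiply by $g_p^2$. Since $g_p^2g_q^2\lesssim r^{-2\nu}e^{-2\kappa r}$, the first term satisfies the condition for $h_2$. The others have integral $O(F/L)$ by \eqref{overlap}, \eqref{cell} and \eqref{outside} respectively. So $(W_i-\widetilde W)w_i$ is a remainder.

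Next, $u_i-w_i=\Gamma_i*((1-\chi_p)f_i)$. Therefore $g_p|W_i(u_i-w_i)|(y)$ is bounded by a constant times the sum, over all clusters $o$ and all $o'\in P_i$, of
\[
\int_{C_o}G_i(y-x_p)\,g_q^2(y)\,K_i(y-z)\,g_o^2(z)\,G_i(z-x_{o'})\,(1-\chi_p(z))\,dz.
\]
If $o\ne q$, the integrand is at most one of the functions $T$ for the pair $oq$. It is of type (D) if $o'\ne o$, of type (C) if $o'=o\ne p$, and of type (R) if $o'=o=p$. In the last case $1-\chi_p$ produces a factor $e^{-\delta\sqrt L}$. If $o=q$, the integrand is at most
\[
C\,G_i(r_{pq})G_i(r_{qo'})\,(1+|y-z|^{1-N})\,e^{-\delta(|y-x_q|+|z-x_q|)}.
\]
Here $G_i(r_{pq})G_i(r_{qo'})$ is $O(r^{-2\nu}e^{-2\kappa r})$ if $o'=p$, and is $O(FL^{-\nu})$ otherwise, by \eqref{3G}. In every case we obtain one of the two required bounds, and the claim follows.

\emph{Step 3: the main term.} We argue symmetrically for $j\in S_q^*$. Up to the errors allowed in the statement, $\mf R$ equals
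\[
\sum_{i\in S_p^*,\,j\in S_q^*}\beta_{ij}\Big(\int_{C_p}w_i^2w_j\nabla w_j-\int_{C_q}w_j^2w_i\nabla w_i\Big).
\]
Integrating by parts on $C_q$ and using \eqref{cell} and \eqref{outside}, we see that the bracket is $\mf I+O(F/L)$, where $\mf I=\frac12\int_{\R^N}w_i^2\nabla(w_j^2)$. Another integration by parts gives
\[
2r\,e\wedge\mf I=-\int w_j^2\,(x-x_p)\wedge\nabla(w_i^2)-\int w_i^2\,(x-x_q)\wedge\nabla(w_j^2).
\]
By \eqref{w} and \eqref{overlap}, $|e\wedge\mf I|\lesssim E''_{pq}/r\lesssim F/L$.

Finally, fix $R,\eta>0$. Consider the set where $|x-x_q|\le R$, or where the angle between $x_q-x$ and $e$ exceeds $\eta$. In the latter region $|x-x_p|+|x-x_q|\ge r+(1-\cos\eta)|x-x_q|$. Hence the integral of $g_p^2g_q^2$ over this set is $O(r^{-2\nu}e^{-2\kappa r})=o(E''_{pq})$. On its complement we use \eqref{wU} and \eqref{far}. Letting $R\to\infty$ and $\eta\to0$ after $n\to\infty$, we find
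\[
e\cdot\mf I=\kappa\int U_i^p(x-x_p)^2\,U_j^q(x-x_q)^2\,dx+o(E''_{pq}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:force}]
For an inactive pair, Lemma \ref{lem:maj} gives $|\mf F_{pq}|\lesssim e^{-L-\delta s_{pq}}\lesssim F/L$. For an active pair we set $\omega_{pq}=e\cdot\mf F_{pq}$. By Lemma \ref{lem:cells}, it remains to prove that $|e\wedge\mf F_{pq}|\lesssim F/L$ and that \eqref{omega} holds.

If the pair is resonant, the indices in $S_p^*\cup S_q^*$ are covered by Lemma \ref{lem:res}, and the other indices have no majorant of type (R). If $\kappa_p=\kappa_q$ but the pair is not resonant, then $E''_{pq}\lesssim e^{-\delta r}E'_{pq}$, and the majorants (R) contribute $O(Fe^{-\delta L})$. So we only have to consider (A)--(D).

The vector $\nabla\Gamma_i(x-y)$ is parallel to $y-x=re+O(t)$. Hence $|e\wedge\nabla\Gamma_i(x-y)|\lesssim(t/r)K_i(x-y)$, and the bound on $e\wedge\mf F_{pq}$ follows from Lemma \ref{lem:maj}.

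The same lemma gives $|\omega_{pq}|\lesssim E_{pq}+FL^{-\nu}$. Thus in proving \eqref{omega} we may assume $E_{pq}\ge FL^{-1/4}$. Then (C) and (D) contribute $o(E_{pq})$, and the region $\{t\ge R\}$ contributes $O(e^{-\delta R}E_{pq})$. For $x=x_p+\xi$ and $y=x_q+\zeta$, with $\xi,\zeta$ bounded,
\begin{equation}\label{kernel}
e\cdot\nabla\Gamma_i(x-y)=(1+o(1))\,k_i\Gamma_i(r)\exp\big(k_i\,e\cdot(\xi-\zeta)\big).
\end{equation}
It follows that the indices $i\in S_p\cap S_q$ contribute $\omega'_{pq}+o(E_{pq})$.

By (B), the only other indices which can contribute more than $o(E_{pq})$ are those in $S_p^*$ when $\kappa_p<\kappa_q$, and symmetrically. If $E''_{pq}=o(E_{pq})$ there is nothing to prove, so let $E''_{pq}\simeq E_{pq}$. Every component of the cluster $q$ has frequency larger than $\lambda_i$. By \eqref{S},
\[
W_i(x_q+\zeta)\to\sum_{j\in S_q}\beta_{ij}U_j^q(\zeta)^2<0\quad\text{locally uniformly}.
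\]
Moreover $u_i\gtrsim G_i(r)$ on $B_1(x_q)$, by Lemma \ref{lem:two}. Use \eqref{kernel}, integrate first in $\xi$, and recall that $\alpha_{ip}\simeq1$. For large $n$, the region $|\xi|,|\zeta|\le R$ then contributes at most $-\delta E''_{pq}$, with $\delta$ independent of the large number $R$. Taking $R$ large enough, we conclude that $-e\cdot\mf F^i_{pq}\simeq E''_{pq}$.
\end{proof}

\section{Compactness of positive solutions}\label{sec:compact}

We shall test \eqref{balance} against a suitable displacement of the centres. It is provided by the next lemma, a version of the Bochnak--\L ojasiewicz inequality for several functions at once.

\begin{lemma}\label{lem:euler}
Let $\psi_1,\dots,\psi_M$ be real analytic near $\bar z\in\R^D$, not identically zero, and vanishing at $\bar z$. Let $z^n\to\bar z$. Along a subsequence there are vectors $X^n\to0$ and numbers $\theta_k^n$, converging to positive limits, such that
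\[
\nabla\psi_k(z^n)\cdot X^n=\theta_k^n\,\psi_k(z^n),\qquad k=1,\dots,M.
\]
\end{lemma}

\begin{proof}
We use resolution of singularities in the form of \cite[Corollary 4.9]{BM}. There is a proper surjective analytic map $\pi$, from an analytic manifold onto a ball centred at $\bar z$, such that $(\psi_1\cdots\psi_M)\circ\pi$ is locally, in suitable coordinates, a monomial times a nonvanishing function. Each factor $\psi_k\circ\pi$ then has the same form.

Choose $y^n\in\pi^{-1}(z^n)$. By properness we may assume $y^n\to\bar y$. In such coordinates, centred at $\bar y$, we have $\psi_k\circ\pi=y^{\gamma_k}v_k(y)$ with $v_k(0)\ne0$, and $|\gamma_k|\ge1$ because $\psi_k(\bar z)=0$. Thus
\[
y\cdot\nabla(\psi_k\circ\pi)=\big(|\gamma_k|+O(|y|)\big)\,\psi_k\circ\pi,
\]
and we take $X^n=D\pi(y^n)y^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Suppose that $m\ge2$. For an active pair we have $E_{pq}\simeq A_{pq}e^{-a_{pq}r_{pq}}$, according to three types:
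\[
\begin{array}{lll}
\text{(I)}&b_{pq}=a_{pq}:&A_{pq}=L^{-\nu};\\[2pt]
\text{(II)}&b_{pq}>a_{pq},\ \kappa_p=\kappa_q:&A_{pq}=\vartheta(L);\\[2pt]
\text{(III)}&b_{pq}>a_{pq},\ \kappa_p\ne\kappa_q:&A_{pq}=L^{-2\nu}.
\end{array}
\]
Set $\sigma_{pq}=1$ for type (I) and $\sigma_{pq}=-1$ for type (III). For type (II), set $\sigma_{pq}=1$ under (a) and $\sigma_{pq}=-1$ under (b). Then Proposition \ref{prop:force} gives
\begin{equation}\label{signs}
\omega_{pq}=\sigma_{pq}\eta_{pq}E_{pq}+O(FL^{-1/4}),\qquad\eta_{pq}\simeq1.
\end{equation}
Indeed, for types (II) and (III) we have $E'_{pq}=o(E''_{pq})$, and for type (II) the sets $S_p^*$ and $S_q^*$ are disjoint. For type (I) we have $E''_{pq}=o(E'_{pq})$, except possibly when $N=2$ and $\kappa_p=\kappa_q$. In that case (a) holds, and $\omega''_{pq}>0$.

Let $A=L^{-2\nu}\sqrt{\log L}$ under (a), and $A=L^{-3/2}$ under (b). This number separates the attractive prefactors from the repulsive ones:
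\begin{equation}\label{sep}
A_{pq}/A\to\infty\ \text{ if }\sigma_{pq}=1,\qquad A_{pq}/A\to0\ \text{ if }\sigma_{pq}=-1.
\end{equation}
Define $L'$ by $F=Ae^{-L'}$, and let $t_{pq}=a_{pq}r_{pq}-L'$. Then $L'=L+O(\log L)$, and for active pairs
\begin{equation}\label{t}
t_{pq}=O(\log^2L),\qquad\frac{E_{pq}}F\simeq\frac{A_{pq}}A\,e^{-t_{pq}}.
\end{equation}

Consider the graph whose edges are the active pairs. We restrict attention to a connected component containing a pair with $E_{pq}=F$. After a common translation, the points $z_p=x_p/L'$ of this component converge to a configuration $\bar z$. For each edge, the function $\psi_{pq}(z)=a_{pq}|z_p-z_q|-1$ is analytic near $\bar z$, vanishes at $\bar z$, and equals $t_{pq}/L'$ along our sequence. Let $X=(X_p)$ and $\theta_{pq}\simeq1$ be given by Lemma \ref{lem:euler}, so that
\[
a_{pq}\,e_{pq}\cdot(X_q-X_p)=\theta_{pq}\,t_{pq}/L'.
\]
Multiply \eqref{balance} by $L'X_p$ and sum over $p$. By \eqref{signs} and \eqref{t}, we obtain
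\begin{equation}\label{work}
\sum_{\text{edges }pq}\frac{\theta_{pq}\eta_{pq}}{a_{pq}}\;\sigma_{pq}\,t_{pq}\,\frac{E_{pq}}F\longrightarrow0.
\end{equation}
We examine the terms by means of \eqref{sep} and \eqref{t}.
\begin{itemize}
\item If $\sigma_{pq}=1$, then $E_{pq}\le F$ forces $t_{pq}\to+\infty$, so the term is positive.
\item If $\sigma_{pq}=-1$, the term is at least $-CA_{pq}/A\to0$, since $te^{-t}\le1$ for all real $t$.
\item If $E_{pq}=F$, then $\sigma_{pq}t_{pq}\to+\infty$, so the term tends to $+\infty$.
\end{itemize}
This contradicts \eqref{work}. Hence $m=1$. By Lemma \ref{lem:dec}, a translate of the sequence converges in $H^1$, and by Lemma \ref{lem:two} the limit is positive. This proves compactness.

The functional $J$ is a polynomial, and its Hessian at a solution is a compact perturbation of the identity. By Lyapunov--Schmidt reduction, the critical points near a given one correspond, with the same values, to the critical points of an analytic function of finitely many variables. Such a function is locally constant on its critical set, by the \L ojasiewicz gradient inequality; compare \cite{Sim}. By compactness, $J$ takes finitely many values on $\Pcal\cap\{J\le\Lambda\}$.
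\end{proof}

\section{Existence of least energy positive solutions}\label{sec:exist}

\subsection{Proof of Theorems \ref{thm:comp}($i$), ($ii$) and \ref{thm:mixed}}
We use two results of \cite{ST}, in the radial setting of $\R^N$.
\begin{itemize}
\item There are $K,\bar C>0$, depending only on $N$, $\lambda_i$ and $\beta_{ii}$, such that if $\beta_{ij}<K$ for all $i\ne j$, there is a positive solution with $J\le\bar C$ \cite[Corollary 1.3 and Lemma 2.1]{ST}.
\item If the frequencies are constant on each group and the couplings are as in Theorem \ref{thm:mixed}($ii$), there is a positive solution \cite[Theorem 1.4]{ST}.
\end{itemize}
Thus $\Pcal\ne\emptyset$ in all our cases. Theorem \ref{thm:comp}($i$) and ($ii$) follow from Theorem \ref{thm:compact}, under (b) and (a) respectively.

In Theorem \ref{thm:mixed}, conditions \eqref{S} and (a) hold, and we must check \eqref{Z} for some $\Lambda>c^+$. In case ($i$) take $\Lambda=2\bar C$, and let $S>0$ be such that $S\|u\|_{L^4}^2\le\|u\|_i^2$ for all $i$ and $u$. A function $\phi$ violating \eqref{Z} would satisfy
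\[
S\|\phi\|_{L^4}^2\le\|\phi\|_i^2\le K\sum_j\|U_j\|_{L^4}^2\|\phi\|_{L^4}^2\le\frac{4K\Lambda}S\|\phi\|_{L^4}^2.
\]
This is impossible if we also require $K<S^2/(4\Lambda)$.

In case ($ii$), let $\mf U$ be a nonnegative solution with $U_i\equiv0$ and $i\in I_h$. If all the components of this group vanish, then $\sum_k\beta_{ik}U_k^2\le0$, and no positive $\phi\in H^1$ exists. If $U_j>0$ for some $j\in I_h$, the equation of $U_j$ gives
\begin{equation}\label{neg}
\|U_j\|_i^2-\int\sum_k\beta_{ik}U_k^2U_j^2=(\beta_{jj}-\beta_h)\int U_j^4<0.
\end{equation}
But a Schr\"odinger operator with a positive solution is nonnegative. So \eqref{Z} holds for every $\Lambda$.

Finally, let $N=3$ in case ($ii$), and allow different groups to have the same frequency. Conditions \eqref{S} and \eqref{Z} still hold. The operators $-\Delta+\lambda_i-W_i$ are nonnegative, and so are their limits at each cluster. By \eqref{neg}, every $S_p$ is then a union of groups. For a pair of type (II), it follows that $\beta_{ij}<0$ for all $i\in S_p^*$ and $j\in S_q^*$. Apart from $N=3$, this is the only way in which (b) was used in Section \ref{sec:compact}, so the proof of compactness applies. \qed

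\subsection{Two components with the same frequency}\label{sub:two}
Let $d=2$ and, after scaling, $\lambda_1=\lambda_2=1$. We write $\mu_i=\beta_{ii}$, with $\mu_1\le\mu_2$, and $\beta=\beta_{12}<0$. Let $\|\cdot\|$ be the $H^1$ norm. Let $U$ be the radial positive solution of $-\Delta U+U=U^3$ in $H^1(\R^N)$; every positive solution of this equation is a translate of it \cite{GNN,Kw}. Put
\[
Q(w)=\frac{\|w\|^4}{\int w^4},\qquad\Sigma=\inf Q=\|U\|^2,\qquad c_i=\frac\Sigma{4\mu_i}.
\]
Thus $c_1\ge c_2$, and
\begin{equation}\label{sub}
0<\|w\|^2\le\mu_i\int w^4\quad\Longrightarrow\quad\frac14\|w\|^2\ge\frac{Q(w)}\Sigma\,c_i\ge c_i.
\end{equation}
The next lemma uses equivariant minimization and a multi-bump test function, in the spirit of \cite{CS,WWe}.

\begin{lemma}\label{lem:upper}
Let $k=3$ if $N=2$, and $k=2$ if $N=3$. Then $c^+<c_1+kc_2$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of rotations of order three if $N=2$, and $\{\pm I\}$ if $N=3$. Fix a unit vector $e$, and set
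\[
U_g=U(\cdot-Rge),\qquad V=\sum_{g\in\mathcal G}U_g,\qquad\eps=\sum_{g\ne h}\int U_g^3U_h.
\]
Then $\|V\|^2=k\Sigma+\eps$ and $\int V^4\ge k\Sigma+4\eps$, so $Q(V)\le k\Sigma-2\eps+O(\eps^2)$. As $R\to\infty$, we have $\eps\simeq R^{-1/2}e^{-\sqrt3R}$ if $N=2$, and $\eps\simeq R^{-1}e^{-2R}$ if $N=3$. By \eqref{overlap}, $\int U^2V^2=o(\eps)$. Solving the linear system for $(s^2,t^2)$, we find $(sU,tV)\in\mathcal M$ with
\[
J(sU,tV)=c_1+\frac{Q(V)}{4\mu_2}+o(\eps)<c_1+kc_2.
\]
By truncation, $\mathcal M$ contains a compactly supported $\mathcal G$-invariant pair of energy $c'<c_1+kc_2$.

For large $n$, minimize $J$ among the $\mathcal G$-invariant pairs of $\mathcal M$ with components in $H_0^1(B_n)$. The proof of \cite[Corollary 1.3]{ST} applies unchanged in the invariant subspace. By symmetric criticality, it gives a positive solution $(u_n,v_n)$ of the Dirichlet problem in $B_n$, of energy at most $c'$. Its weak limit $(u,v)$ is a nonnegative solution of \eqref{system} with $J(u,v)\le c'$.

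Suppose $v\equiv0$. By \eqref{sub}, $\int v_n^4$ stays away from zero. By Lions' lemma there are $|y_n|\to\infty$ with $v_n(\cdot+y_n)\rightharpoonup\tilde v\ne0$. The functions $v_n$, extended by zero, satisfy $-\Delta v_n+v_n\le\mu_2v_n^3$, and so does $\tilde v$. Hence \eqref{sub} applies to $\tilde v$. The $k$ points of the orbit of $y_n$ move away from each other, so $\liminf\frac14\|v_n\|^2\ge kc_2$. Since $\frac14\|u_n\|^2\ge c_1$, this contradicts $c'<c_1+kc_2$. Likewise, $u\equiv0$ would give $c'\ge kc_1+c_2\ge c_1+kc_2$. Therefore $(u,v)\in\Pcal$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:comp}]
Only the case $N=d=2$, $\lambda_1=\lambda_2=1$ remains. Sections \ref{sec:clusters} and \ref{sec:forces} do not use (a) or (b), and we apply them to a minimizing sequence for $c^+$. If some profile $\mf U^p$ is positive, it is a minimizer by \eqref{rough}. Suppose that none is. Then each profile has only one nonzero component, and we may choose the centres so that it equals $U/\sqrt{\mu_i}$. Both components occur, and $c^+<c_1+3c_2$, so $m\in\{2,3\}$.

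If $m=2$, \eqref{omega} gives $|\omega_{12}|\simeq F$, against \eqref{balance}. So $m=3$. Say that cluster $0$ carries the component $i$, while clusters $1$ and $2$ carry the component $j\ne i$. Then $c^+=c_i+2c_j<c_j+3c_i$, that is,
\[
\tau:=\mu_i/\mu_j<2.
\]
By \eqref{balance}, the numbers $|\omega_{01}|,|\omega_{02}|,|\omega_{12}|$ differ by $O(F/L)$. By \eqref{omega} one of them, and hence each of them, is comparable to $F$.

Let $\Gamma\sim(8\pi|x|)^{-1/2}e^{-|x|}$ be the fundamental solution of $-\Delta+1$, and let $\alpha$ be defined by $U\sim\alpha\Gamma$ at infinity. Gaussian integration across the segment gives, as $r\to\infty$,
\[
\int U^2\,U(\cdot-re)^2\sim\frac{\alpha^4e^{-2r}}{(8\pi)^2}\int_0^r\frac1{s(r-s)}\sqrt{\frac{\pi s(r-s)}r}\,ds=\frac{\alpha^4e^{-2r}}{64\sqrt{\pi r}}.
\]
Therefore \eqref{omega} reads
\[
\omega_{0p}\sim\frac{\beta\alpha^4e^{-2r_{0p}}}{64\mu_i\mu_j\sqrt{\pi r_{0p}}}\quad(p=1,2),\qquad\omega_{12}\sim\frac{\alpha^2e^{-r_{12}}}{\mu_j\sqrt{8\pi r_{12}}}.
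\]
The balance at cluster $0$ gives $r_{01}-r_{02}\to0$ and $e_{01}+e_{02}=O(1/L)$, whence $r_{12}=2r_{01}+o(1)$. Now $|\omega_{01}|\sim\omega_{12}$ forces
\[
\beta=-\theta\mu_i,\qquad\theta=16/\alpha^2.
\]

We claim that $\theta<1/4$. The Wronskian $r(U'\Gamma-U\Gamma')$ has derivative $-rU^3\Gamma$ and vanishes at infinity. So $U/\Gamma$ is increasing, $U\le\alpha\Gamma$, and $\int U^2\le\alpha^2/(4\pi)$. On the other hand, the isoperimetric Sobolev inequality applied to $U^2$ gives $\int U^4\le\frac1\pi\int U^2\int|\nabla U|^2$, and the Pohozaev identity gives $\int U^4=2\int|\nabla U|^2$. Hence $\int U^2\ge2\pi$, and $\theta\le2/\pi^2<1/4$.

In particular $\beta^2=\theta^2\tau\mu_1\mu_2<\mu_1\mu_2$. Thus the equations $\mu_1t_1+\beta t_2=\beta t_1+\mu_2t_2=1$ have a positive solution, and $(\sqrt{t_1}U,\sqrt{t_2}U)\in\Pcal$. Its energy is
\[
\frac\Sigma4\cdot\frac{\mu_1+\mu_2-2\beta}{\mu_1\mu_2-\beta^2}=c_i\,\frac{1+\tau+2\theta\tau}{1-\theta^2\tau}<c_i(1+2\tau)=c^+,
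\]
because $2\theta+\theta^2(1+2\tau)<\frac12+\frac5{16}<1$. This contradicts the definition of $c^+$.
\end{proof}

\section{Symmetry breaking}\label{sec:break}

We keep the notation of Subsection \ref{sub:two}, with $N=3$.

\begin{lemma}\label{lem:radial}
Let $w\in H^1(\R^3)\setminus\{0\}$ be radial, and suppose that it vanishes either inside or outside $B_{1/2}$. Then $Q(w)\ge2.04\,\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $w$ vanishes outside $B_{1/2}$. Then $\tau:=\int|\nabla w|^2/\int w^2\ge4\pi^2$. Under dilations of $w$, the quotient $Q$ varies proportionally to $(1+\tau)^2\tau^{-3/2}$, whose minimum is $16/(3\sqrt3)$. Therefore
\[
Q(w)\ge\frac{3\sqrt3}{16}\,\frac{(1+\tau)^2}{\tau^{3/2}}\,\Sigma\ge\frac{3\sqrt3\,\pi}8\,\Sigma\ge2.04\,\Sigma.
\]

In the other case $w(x)=\phi(|x|-\frac12)/|x|$, with $\phi\in H_0^1(0,\infty)$. Then $\|w\|^2=4\pi D$, where $D=\int_0^\infty(\phi'^2+\phi^2)$. The inequality $Q(\phi(|x|)/|x|)\ge\Sigma$ and the sharp Sobolev inequality on the line give
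\[
\int_0^\infty\frac{\phi^4}{s^2}\le\frac{4\pi}\Sigma D^2,\qquad\int_0^\infty\phi^4\le\frac3{16}D^2\le\frac2{\sqrt3}\cdot\frac{4\pi}\Sigma D^2.
\]
In the last step we used $\Sigma\le Q(e^{-\sqrt3|x|})=128\pi/(3\sqrt3)$. By convexity, $(s+\frac12)^{-2}\le\frac8{27}s^{-2}+\frac4{27}$. Hence
\[
\int w^4=4\pi\int_0^\infty\frac{\phi^4}{(s+\frac12)^2}\le\frac8{27}\Big(1+\frac1{\sqrt3}\Big)\frac{\|w\|^4}\Sigma\le0.47\,\frac{\|w\|^4}\Sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:break}]
Suppose that the statement fails. By Lemma \ref{lem:upper}, there are $\beta_n\to-\infty$ and corresponding radial positive solutions $(u_n,v_n)$ of energy less than $c_1+2c_2$. They converge weakly in $H^1$, and strongly in $L^4$, to a radial pair $(u,v)$. We have
\[
\|u_n\|^2+|\beta_n|\int u_n^2v_n^2=\mu_1\int u_n^4,
\]
and similarly for $v_n$. Together with \eqref{sub}, this gives
\[
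uv=0,\qquad0<\|u\|^2\le\mu_1\int u^4,\qquad0<\|v\|^2\le\mu_2\int v^4.
\]
Away from the origin $u$ and $v$ are continuous, and their positivity sets are unions of annuli. The inequality for $u$ persists for its restriction to at least one of its annuli, and likewise for $v$. These two annuli are disjoint, so at least one of them lies inside or outside $B_{1/2}$. By \eqref{sub} and Lemma \ref{lem:radial},
\[
c_1+2c_2\ge\frac14\big(\|u\|^2+\|v\|^2\big)\ge\min\{2.04\,c_1+c_2,\ c_1+2.04\,c_2\}=c_1+2.04\,c_2,
\]
a contradiction.
\end{proof}

\end{document}
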